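\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ell}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\no}{a^{\varnothing}}
\newcommand{\ci}{a^{\mathrm{CI}}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rR}{\mathrm{R}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\spn}{span}

\title{Information Design with Elicitation\\by Completing the Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A designer who observes a common state collects the private types of the players in a linear--quadratic Gaussian game and sells them action recommendations. Bonatti, Dahleh and Horel characterized the implementable Gaussian mechanisms and found those that are best for the firms, for the seller and for consumers. We give a short, self-contained proof of these results. Obedient recommendations lie on a sphere whose diameter joins the no-information and complete-information equilibria. On this sphere, every linear objective is a constant minus four squares, and one more square reduces revenue maximization to the linear case. The proof also shows exactly when the seller's and the firms' optima coincide, and it uncovers a knife-edge exception to a uniqueness claim.
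\end{abstract}

\section{Introduction}

A pricing platform that serves several competitors knows the state of demand, but it does not know each client's cost or quality. To give good advice, it must first ask questions. A firm may answer falsely and then ignore the advice as well, so fees and recommendations have to be designed together.

\citet{BDH}, henceforth BDH, solve this problem for symmetric games with quadratic payoffs and Gaussian uncertainty. Their main result has two halves. First, the implementable mechanisms are indexed by an ellipse cut by a half-plane, together with a noise correlation. Second, the optimal obedient mechanism sits where an explicit curve first meets the ellipse, and any noise it contains is as positively or as negatively correlated as possible.

Their proof works with the covariance matrix of actions, types and state. It symmetrizes that matrix, reduces positive semidefiniteness to two inequalities, and solves a Karush--Kuhn--Tucker system with two multipliers. Revenue requires a second such system and the analysis of a cubic equation, and consumer surplus requires a further constrained problem. In this paper, we work with the random action profile itself and obtain the same results from one orthogonal projection and one algebraic identity.

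\paragraph*{Summary of the Results.}
BDH state their main result as nine propositions in their Sections 4 and 5. Our Propositions \ref{prop:moments}--\ref{prop:consumer} correspond to these in order, and the central one is Proposition~\ref{prop:linear}. The argument has three steps.

The first step is geometric. In the inner product defined by the best-response matrix, an obedient action profile forms a right angle with the no-information and complete-information equilibria. Projecting it on four explicit vectors leaves two coordinates and a residual, tied together by a single quadratic equation. This equation is the ellipse of BDH (Proposition~\ref{prop:ellipse}).

The second step adds a multiple of that equation to the objective and completes the squares. The resulting identity \eqref{eq:squares} displays the optimum, its noise structure and the set of all maximizers (Proposition~\ref{prop:linear}). It holds for asymmetric and non-Gaussian mechanisms too, so neither restriction needs a separate justification.

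The third step completes one more square, in the information rent. This places the revenue-optimal mechanism in a one-parameter family that also contains the firms-optimal one (Proposition~\ref{prop:revenue}). All comparisons between the two follow from monotonicity along this family, which also gives their exact crossing point (Proposition~\ref{prop:comparison}). The consumer optimum needs no multiplier at all (Proposition~\ref{prop:consumer}).

We make one correction. BDH assert that every linear objective has a unique optimal mechanism. Apart from the zero objective, this fails in one knife-edge case, which Proposition~\ref{prop:linear} describes. Their firms-, revenue- and consumer-optimal mechanisms are unaffected. We do not treat their Pareto frontier or the variants of the model in their supplement.

\paragraph*{Related Literature.}
The model, the results being reproved and the computation of the best double deviation are due to BDH. The description of obedience by moments comes from \citet{BM13}, and \citet{BHM15} show the special role of noise-free information structures.

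The closest methods are those of \citet{SY} and \citet{MU}. The former certify optimal information structures by weak duality, and in symmetric Gaussian games they find a certificate through a one-variable minimization. The latter formulate a semidefinite program, prove strong duality, and show that Gaussian structures suffice. Neither paper has type reports or payments. Our identity \eqref{eq:squares} is a certificate in their sense, and we claim no novelty for that principle. The simplification comes from the projection that precedes it. The projection solves the constraints created by private types and makes the remaining problem diagonal, so the certificate can be written down and checked directly.

Three further ideas are borrowed. Viewing equilibrium as an orthogonal projection goes back to the team theory of \citet{Radner}. Optimizing a quadratic on a sphere through one scalar multiplier is classical \citep{FG65,MS83}, and our exception to uniqueness is the ``hard case'' of that literature. Our treatment of revenue is in the spirit of \citet{LW19}, who determine the allocation and the worst-off type jointly.

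\paragraph*{Notation.}
We write $m=n-1$. The identity matrix, the all-ones matrix and the all-ones vector are $I_n$, $J_n$ and $1_n$. A hat denotes centering, as in $\hat\omega=\omega-\E[\omega]$. The symbols $\sigma_{a_i}^2$, $\sigma_{a_i\omega}$, $\sigma_{a_i\theta_i}$, $\sigma_{a_i\theta_j}$ and $\sigma_{a_ia_j}$ denote variances and covariances \emph{averaged} over players $i$, or over ordered pairs $i\neq j$. For a symmetric mechanism, the averaging has no effect.

\section{Model}

\subsection{Basic Game}

Each of $n\geq2$ players chooses an action $a_i\in\R$ and earns
\[
u_i=-\tfrac12a_i^2+ra_i\sum_{j\neq i}a_j+(s\omega+t\theta_i)a_i,
\qquad -1<r<\frac1m,\quad t\neq0.
\]
Bertrand competition with private demand shifters is the case $r>0$, $s=t=1$. Cournot competition with private costs is the case $r<0$, $s=-t=1$. We assume $rs\neq0$, as the coordinates of BDH implicitly do. Appendix~\ref{app:degenerate} covers $rs=0$.

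The vector of marginal payoffs $\partial u_i/\partial a_i$ is
\[
e=s\omega1_n+t\theta-Qa,\qquad\text{where } Q=(1+r)I_n-rJ_n .
\]
The matrix $Q$ multiplies constant vectors by $p=1-mr$ and zero-sum vectors by $q=1+r$. Both numbers are positive, and $q-p=nr$.

\subsection{Information Structure and Mechanism Design}

The state $\omega\sim\mathcal N(\mu_\omega,\sigma_\omega^2)$ and the types $\theta_i\sim\mathcal N(\mu_\theta,\sigma_\theta^2)$ are independent and have positive variances. We set $\nu=t^2\sigma_\theta^2$. The designer observes $\omega$, and player $i$ observes $\theta_i$.

Following \citet{M82}, we consider direct mechanisms. Each player reports a type $v$, pays $\pi_i(v)$, and privately receives a recommendation $a_i$. The profile $a$ is drawn from a distribution that depends on the reports and the state. We require it to have finite second moments, both ex ante and given any one player's report.

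\begin{definition}
A mechanism is \emph{incentive compatible} if, when the others report truthfully and follow their recommendations, no type of any player gains by misreporting, by departing from the recommendation, or by doing both. It is \emph{obedient} if no type gains by departing from the recommendation after a truthful report.
\end{definition}

A mechanism is \emph{Gaussian} if $a$ is an affine function of the reports and the state plus independent Gaussian noise. It is \emph{symmetric} if the law of $(a,\theta,\omega)$ is invariant under relabeling the players. We identify a recommendation rule with the random vector $a$ that it generates under truthful reports. Uniqueness always refers to the law of $(a,\theta,\omega)$.

We use two inner products on square-integrable random vectors,
\[
(a,b)=\tfrac1n\E[a^\top b]
\qquad\text{and}\qquad
\langle a,b\rangle=(a,Qb),
\]
with norms $|a|$ and $\|a\|$ respectively. Split a random vector $\eps$ into its common part $\eps^\parallel=\frac1nJ_n\eps$ and its zero-sum part $\eps^\perp=\eps-\eps^\parallel$. Then
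\begin{equation}\label{eq:split}
|\eps|^2=|\eps^\parallel|^2+|\eps^\perp|^2,
\qquad
\|\eps\|^2=p|\eps^\parallel|^2+q|\eps^\perp|^2 .
\end{equation}

\section{Benchmarks}

\paragraph*{No Information.}
If players know only their own types, they play
\[
\no=\mu1_n+t\hat\theta,\qquad\text{where } \mu=(s\mu_\omega+t\mu_\theta)/p .
\]

\paragraph*{Complete Information.}
Revealing the types adds a vector $T$ to this profile, and revealing the state adds a vector $S$:
\[
T_i=\frac{rt}{pq}\Big(\sum_{j\neq i}\hat\theta_j+mr\hat\theta_i\Big),
\qquad
S_i=\frac sp\,\hat\omega .
\]
Indeed, since $Q(J_n-I_n+mrI_n)=pq(J_n-I_n)$, we have
\begin{equation}\label{eq:QT}
(QT)_i=rt\sum_{j\neq i}\hat\theta_j,\qquad (QS)_i=s\hat\omega .
\end{equation}
Hence $\ci=\no+T+S$ solves $Q\ci=s\omega1_n+t\theta$. In particular, $e=Q(\ci-a)$ for every profile $a$.

These formulas give all the constants that we need:
\begin{equation}\label{eq:constants}
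\begin{gathered}
A:=\|T\|^2=(T,t\hat\theta)=\frac{mr^2\nu}{pq},\qquad
B:=\|S\|^2=\frac{s^2\sigma_\omega^2}{p},\\
|T|^2=\kappa A,\qquad |S|^2=\frac Bp,\qquad
\kappa:=\frac{1+mr^2}{pq}=\frac1p+\frac1q-1 .
\end{gathered}
\end{equation}
Because $1$ lies strictly between $1/p$ and $1/q$, so does $\kappa$.

\section{Implementability}\label{sec:impl}

We first describe the obedient mechanisms and then ask which of them payments can make truthful. Proofs are in Appendix~\ref{app:impl}.

\subsection{Obedience Constraints}

Payoffs are concave in a player's own action, so obedience means $\E[e_i\mid a_i,\theta_i]=0$. Since $u_i=\frac12a_i^2+a_ie_i$, an obedient player earns $\frac12a_i^2$ in conditional expectation.

\begin{proposition}\label{prop:moments}
Every obedient mechanism satisfies $\E[a]=\mu1_n$ and
\begin{equation}\label{eq:moments}
\sigma_{a_i}^2=mr\sigma_{a_ia_j}+s\sigma_{a_i\omega}+t\sigma_{a_i\theta_i},
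\qquad
\sigma_{a_i\theta_i}=mr\sigma_{a_i\theta_j}+t\sigma_\theta^2 .
\end{equation}
Conversely, a symmetric Gaussian mechanism that satisfies these conditions is obedient.
\end{proposition}

The vector $\no_i$ depends only on $\theta_i$, so obedience makes $e_i$ orthogonal to $a_i-\no_i$. Averaging over players gives
\begin{equation}\label{eq:thales}
\langle\ci-a,\;a-\no\rangle=0 .
\end{equation}
Thus $a$ lies on the sphere with diameter $[\no,\ci]$. To write this in coordinates, let $W=\spn\{1_n,\hat\omega1_n,\hat\theta,J_n\hat\theta\}$ and
\[
\xi(x,y)=Ax(1-x)+By(1-y),\qquad \Ell=\{(x,y)\in\R^2:\xi(x,y)\geq0\}.
\]
The set $\Ell$ is a filled ellipse centered at $(\frac12,\frac12)$. Its boundary passes through the four corners of the unit square.

\begin{proposition}\label{prop:ellipse}
\begin{enumerate}
\item Every obedient mechanism has a unique decomposition
\begin{equation}\label{eq:decomp}
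a=\no+xT+yS+\eps
\end{equation}
with $x,y\in\R$ and $\eps$ orthogonal to $W$. It satisfies $\|\eps\|^2=\xi(x,y)$ and
\begin{equation}\label{eq:dictionary}
\begin{gathered}
s\sigma_{a_i\omega}=By,\qquad
mrt\sigma_{a_i\theta_j}=t\sigma_{a_i\theta_i}-\nu=Ax,\\
\sigma_{a_i}^2=\nu+2Ax+|a-\no|^2,\qquad
|a-\no|^2=\kappa Ax^2+By^2/p+|\eps|^2 .
\end{gathered}
\end{equation}
\item The symmetric Gaussian obedient mechanisms are exactly those of the form \eqref{eq:decomp} in which $(x,y)\in\Ell$ and $\eps$ is centered Gaussian noise, independent of $(\theta,\omega)$, whose coordinates have a common correlation $\rho\in[-1/m,1]$ and variance
\[
\delta^2=\xi(x,y)/(1-mr\rho).
\]
\end{enumerate}
\end{proposition}

In particular, recommendations are deterministic given $(\theta,\omega)$ exactly on the boundary of $\Ell$, where $\rho$ is immaterial. No information is the point $(0,0)$, and complete information is the point $(1,1)$.

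\subsection{Incentive Compatibility}

Let $\bar a_i(v)=\E[a_i\mid\theta_i=v]$ and $z_i=\cov(a_i,\theta_i)/(t\sigma_\theta^2)$. In an obedient Gaussian mechanism, $\bar a_i(v)=\mu+tz_i(v-\mu_\theta)$. By \eqref{eq:dictionary}, the average of the $z_i$ is
\[
z=1+Ax/\nu .
\]

\begin{proposition}\label{prop:ic}
Every incentive compatible mechanism has $z_i\geq1$ for all $i$, and hence $x\geq0$. A Gaussian mechanism is incentive compatible if and only if it is obedient and, for each $i$,
\[
z_i\geq1\qquad\text{and}\qquad
\pi_i(v)=\tfrac12\big(1-1/z_i\big)\,\bar a_i(v)^2+\text{constant}.
\]
The interim utility of type $v$, net of the payment, is then $\bar a_i(v)^2/(2z_i)$ plus a constant.
\end{proposition}

A symmetric Gaussian obedient mechanism can therefore be implemented if and only if $x\geq0$, that is, $rt\sigma_{a_i\theta_j}\geq0$. A flat fee suffices if and only if $x=0$.

\section{Optimal Obedient Mechanisms}\label{sec:opt}

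We solve the problem for an arbitrary linear objective and then specialize to firms, the seller and consumers. Proofs are in Appendix~\ref{app:opt}.

\subsection{Structural Properties}

For $(\alpha,\beta,\gamma)\neq(0,0,0)$, consider the objective
\[
F=\alpha\,mr\sigma_{a_ia_j}+\beta\,s\sigma_{a_i\omega}+\gamma\,mrt\sigma_{a_i\theta_j}.
\]
Let $\ell_0=\max\{\alpha/p,\alpha/q\}$. For $\ell\geq\ell_0$, define
\begin{equation}\label{eq:curve}
x(\ell)=\frac12+\frac{\gamma+\alpha+\alpha\kappa}{2(\ell-\alpha\kappa)},
\qquad
y(\ell)=\frac12+\frac{\beta-\alpha+\alpha/p}{2(\ell-\alpha/p)} .
\end{equation}
A denominator may vanish at $\ell_0$. We then read the fraction as $0$ if its numerator is $0$. Otherwise, we regard the point as lying at infinity, outside $\Ell$.

\begin{proposition}\label{prop:linear}
There is a least $\ell^\star\geq\ell_0$ such that $(x^\star,y^\star)=(x(\ell^\star),y(\ell^\star))$ lies in $\Ell$. Consider the symmetric Gaussian mechanism at this point, with $\rho=1$ if $\alpha r>0$ and $\rho=-1/m$ if $\alpha r<0$. (If $\alpha=0$, it has no noise.)
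\begin{enumerate}
\item This mechanism maximizes $F$ over all obedient mechanisms.
\item Except in the case below, it is the only symmetric Gaussian maximizer. If it has no noise, it is the only maximizer of any kind.
\item The exception is that $\alpha r>0$, $\beta=\alpha-\alpha/p$, and $(x(\ell_0),\frac12)$ is interior to $\Ell$. Then the symmetric Gaussian maximizers are all the points of $\Ell$ with $x=x^\star$, each with $\rho=1$.
\end{enumerate}
\end{proposition}

The reason is that, for a constant $C$, every obedient mechanism satisfies
\begin{equation}\label{eq:squares}
\begin{aligned}
F=C&-A(\ell^\star-\alpha\kappa)(x-x^\star)^2-B(\ell^\star-\alpha/p)(y-y^\star)^2\\
&-(\ell^\star p-\alpha)|\eps^\parallel|^2-(\ell^\star q-\alpha)|\eps^\perp|^2 .
\end{aligned}
\end{equation}
All four coefficients are nonnegative, and the stated mechanism makes all four terms vanish.

The exception does occur. If $r>0$ and $(\alpha,\beta,\gamma)=(1,1-1/p,-1-\kappa)$, the whole chord $x=\frac12$ is optimal, because the designer is indifferent between the state and a common noise.

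\subsection{Firms-Optimal Mechanism}

For $\gamma\geq0$, let $F_\gamma$ be the objective with coefficients $(1,1,\gamma)$. By \eqref{eq:moments} and \eqref{eq:dictionary},
\begin{equation}\label{eq:Fgamma}
F_\gamma=\sigma_{a_i}^2-\nu+(\gamma-1)Ax .
\end{equation}
The exception in Proposition~\ref{prop:linear} does not apply to $F_\gamma$. We write $a^\gamma$ for its symmetric Gaussian maximizer, and $x_\gamma,y_\gamma,z_\gamma,\ell_\gamma$ for the associated values of $x,y,z,\ell^\star$. The noise in $a^\gamma$, if there is any, has $\rho=1$ when $r>0$ and $\rho=-1/m$ when $r<0$.

\begin{lemma}\label{lem:family}
For every $\gamma\geq0$, we have $x_\gamma>1>y_\gamma>\frac12$. Moreover, $x_\gamma$ is continuous and strictly increasing in $\gamma$, and $y_\gamma$ is nonincreasing.
\end{lemma}

Average profit under obedience is $\frac12(\mu^2+\sigma_{a_i}^2)=\frac12(\mu^2+\nu+F_1)$. Proposition~\ref{prop:linear} identifies its maximizer, and Proposition~\ref{prop:ic} applies to it because $x_1>0$. This proves the next result.

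\begin{proposition}\label{prop:firms}
The mechanism $a^1$ maximizes the firms' total profit over all obedient mechanisms, and it is the only symmetric Gaussian mechanism that does so. It is incentive compatible under the payments of Proposition~\ref{prop:ic}.
\end{proposition}

We next determine when noise is used. For $r<0$, set
\[
X_\gamma=\frac{1+p\gamma+p/q}{m|r|},\qquad Y=\frac{q}{n|r|},\qquad
\tau(\gamma)=\frac{q\,(1-Y^2)}{mr^2\,(X_\gamma^2-1)} .
\]

\begin{proposition}\label{prop:random}
The recommendations of $a^\gamma$ are random given $(\theta,\omega)$ if and only if
\[
r<-\frac1{n+1}\qquad\text{and}\qquad
\frac{t^2\sigma_\theta^2}{s^2\sigma_\omega^2}<\tau(\gamma).
\]
In this range of $r$, the threshold $\tau(\gamma)$ is positive and decreasing in $\gamma$.
\end{proposition}

The firms' threshold is $\tau(1)$. When type uncertainty is large enough for the ratio to reach $\tau(0)$, every $a^\gamma$ is deterministic. Player $i$ then learns exactly the statistic $x_\gamma T_i+y_\gamma S_i$, in addition to $\theta_i$. Since $x_\gamma>y_\gamma>0$, this reveals neither the state nor the complete-information action.

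\subsection{Revenue-Optimal Mechanism}

The seller chooses among incentive compatible Gaussian mechanisms that leave every type a nonnegative net utility. The function $\bar a_i$ vanishes at some type. By Proposition~\ref{prop:ic}, the highest admissible payments therefore leave type $v$ exactly $\bar a_i(v)^2/(2z_i)$. The mean of this rent is $\frac12(\nu z_i+\mu^2/z_i)$, so revenue per player $R$ satisfies
\begin{equation}\label{eq:revenue}
2R=\mu^2+\sigma_{a_i}^2-\nu z-\frac1n\sum_i\frac{\mu^2}{z_i}.
\end{equation}

\begin{proposition}\label{prop:revenue}
There is a unique $\gamma_\rR\geq0$ with $\gamma_\rR\,z_{\gamma_\rR}^2=\mu^2/\nu$. The mechanism $a^{\gamma_\rR}$ maximizes \eqref{eq:revenue} over all obedient Gaussian mechanisms with positive $z_1,\dots,z_n$, and it is the only symmetric one that does so. It is implementable, and hence it solves the seller's problem.
\end{proposition}

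The number $\gamma_\rR$ is the squared distance from the mean type to the worst-off type, measured in standard deviations. The firms' objective corresponds to a distance of one.

\subsection{Comparison of Obedient Mechanisms}

By \eqref{eq:dictionary}, the ratios $\sigma_{a_i\theta_j}/(rt\sigma_\theta^2)$ and $\sigma_{a_i\theta_i}/(t\sigma_\theta^2)$ increase with $x$, and $\sigma_{a_i\omega}/(s\sigma_\omega^2)$ increases with $y$. It is therefore enough to compare coordinates. We vary the prior means and hold everything else fixed. The subscripts F and R refer to the firms' and the seller's optima.

\begin{proposition}\label{prop:comparison}
The point $(x_\rF,y_\rF)$ does not depend on $\mu$, and neither does the complete-information point $(1,1)$. As functions of $\mu^2$, the coordinate $x_\rR$ is strictly increasing and $y_\rR$ is nonincreasing, with
\[
1<x_\rR(0)<x_\rF<x_\rR(\infty),
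\qquad
\tfrac12\leq y_\rR(\infty)\leq y_\rF\leq y_\rR(0)<1 .
\]
The two optima coincide if and only if $\mu^2=\nu z_\rF^2$.
\end{proposition}

The quantity $\nu z_\rF^2$ is the variance of $\E[a_i\mid\theta_i]$ at the firms' optimum. The seller relies on types more than the firms would exactly when the squared mean action exceeds this variance.

\subsection{Consumer-Optimal Mechanism}

In the Bertrand model, the derivative of consumer surplus in price $a_i$ is minus the demand for good $i$. Up to a term that does not depend on prices, consumer surplus is thus
\[
W_C(a)=\frac14\sum_ia_i^2-\frac r2\sum_{i\neq j}a_ia_j-\sum_i(s\omega+t\theta_i)a_i .
\]

\begin{proposition}\label{prop:consumer}
The no-information equilibrium $\no$ is the unique maximizer of $\E[W_C]$ over all incentive compatible mechanisms. It is implemented by a flat fee. The constraint $x\geq0$ binds: some obedient mechanisms with $x<0$ give consumers strictly more.
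\end{proposition}

\section{Conclusions}

For the objectives studied here, the obedience constraints of all the players reduce to one sphere, and each optimal mechanism can be verified by a sum of squares. Normality is used only to make the moment conditions sufficient for obedience and to make interim actions affine in types. The second use is what confines Proposition~\ref{prop:revenue}, like its counterpart in BDH, to Gaussian mechanisms. Our argument does not identify the seller's best non-Gaussian mechanism.

\appendix

\section{Proofs for Section~\ref{sec:impl}}\label{app:impl}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Obedience gives $\E[e_i]=\E[e_i\hat\theta_i]=\E[e_ia_i]=0$ for each $i$, and hence
\begin{equation}\label{eq:O}
\E[e]=0,\qquad (e,\hat\theta)=0,\qquad (e,a)=0 .
\end{equation}
The first condition is equivalent to $\E[a]=\mu1_n$. Given the first, the other two are the equations \eqref{eq:moments}. Conversely, for a symmetric mechanism, \eqref{eq:O} says that each $e_i$ is centered and uncorrelated with $(a_i,\theta_i)$. If the mechanism is also Gaussian, then $\E[e_i\mid a_i,\theta_i]=0$. This holds at every type, because conditional means are affine in $\theta_i$ and conditional covariances are constant.
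\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ellipse}]
1. We have $QW=W$, so orthogonality to $W$ means the same thing in both inner products. By \eqref{eq:QT} and independence, the vectors $1_n,\hat\theta,T,S$ form a $\langle\cdot,\cdot\rangle$-orthogonal basis of $W$.

Recall that $(e,b)=\langle\ci-a,b\rangle$ for every $b$. By \eqref{eq:O}, the vector $\ci-a$ is $\langle\cdot,\cdot\rangle$-orthogonal to $1_n$ and $\hat\theta$. So is $a-\no=T+S-(\ci-a)$. Its projection on $W$ is therefore of the form $xT+yS$, which gives \eqref{eq:decomp}. Now \eqref{eq:thales} reads
\begin{equation}\label{eq:sphere}
0=\big\langle(1-x)T+(1-y)S-\eps,\;xT+yS+\eps\big\rangle=\xi(x,y)-\|\eps\|^2 .
\end{equation}
For the moments, \eqref{eq:QT} and \eqref{eq:constants} give
\[
s\sigma_{a_i\omega}=\langle a,S\rangle=By,\qquad
mrt\sigma_{a_i\theta_j}=\langle a,T\rangle=Ax,\qquad
(a-\no,t\hat\theta)=Ax .
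\]
The rest of \eqref{eq:dictionary} follows from $\hat a=t\hat\theta+(a-\no)$ and the fact that $T,S,\eps$ are $(\cdot,\cdot)$-orthogonal.

2. If $a$ is symmetric and Gaussian, then so is $(\eps,\theta,\omega)$. By symmetry, orthogonality to $W$ says that $\eps_i$ is centered and uncorrelated with $\omega$, $\theta_i$ and $\theta_j$. Hence $\eps$ is independent of $(\theta,\omega)$. If its coordinates have variance $\delta^2$ and correlation $\rho$, then
\[
|\eps^\parallel|^2=\frac{\delta^2(1+m\rho)}n,\qquad
|\eps^\perp|^2=\frac{\delta^2m(1-\rho)}n,\qquad
\|\eps\|^2=\delta^2(1-mr\rho).
\]
Thus $\rho\in[-1/m,1]$, the factor $1-mr\rho$ lies between $p$ and $q$, and \eqref{eq:sphere} determines $\delta^2$.

Conversely, every such noise can be obtained by rescaling the common and zero-sum parts of an independent standard normal vector. The profile \eqref{eq:decomp} then satisfies the first two conditions in \eqref{eq:O} by construction, and the third by \eqref{eq:sphere}. It is obedient by Proposition~\ref{prop:moments}.
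\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ic}]
Obedience is necessary, so assume it. Fix a player, and let $U(v)=\frac12\E[a_i^2\mid\theta_i=v]-\pi_i(v)$ be the net utility of a truthful type $v$.

Suppose that type $v$ reports $v'$, and put $h=v-v'$. Types are independent, so the player faces the same distribution of $(a,\omega)$ as a truthful type $v'$. By obedience of that type, playing $b$ after the recommendation $a_i$ yields $-\frac12b^2+b(a_i+th)$ in expectation. The maximum over $b$ is $\frac12(a_i+th)^2$. Incentive compatibility is therefore equivalent to
\begin{equation}\label{eq:ic}
U(v)\geq U(v')+t\,\bar a_i(v')\,h+\tfrac12t^2h^2\qquad\text{for all }v,v'.
\end{equation}
Adding the same inequality with $v$ and $v'$ exchanged gives $t(\bar a_i(v)-\bar a_i(v'))h\geq t^2h^2$. Averaging over independent draws of $v$ and $v'$ gives $z_i\geq1$.

Now let the mechanism be Gaussian, and set $G(v)=U(v)-t\int_0^v\bar a_i$. Since $\bar a_i$ is affine with slope $tz_i$, condition \eqref{eq:ic} becomes
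\[
|G(v)-G(v')|\leq\tfrac12t^2(z_i-1)(v-v')^2\qquad\text{for all }v,v'.
\]
This holds if and only if $z_i\geq1$ and $G$ is constant. The function $G$ is constant exactly when $U=\bar a_i^2/(2z_i)$ up to a constant. The formula for $\pi_i$ follows because $\var(a_i\mid\theta_i)$ is constant.
\end{proof}

\section{Proofs for Section~\ref{sec:opt}}\label{app:opt}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
We have $\alpha\kappa\leq\ell_0$, strictly unless $\alpha=0$. Along the curve \eqref{eq:curve}, the quantity
\[
4\xi=A+B-A(2x-1)^2-B(2y-1)^2
\]
is continuous and nondecreasing in $\ell$, possibly equals $-\infty$ at $\ell_0$, and tends to $A+B>0$. Hence $\ell^\star$ exists, and $\xi(x^\star,y^\star)=0$ if $\ell^\star>\ell_0$. If $\alpha=0$, the curve starts at infinity, so $\ell^\star>\ell_0$.

Take any obedient mechanism. By \eqref{eq:moments} and \eqref{eq:dictionary},
\[
mr\sigma_{a_ia_j}=A(x+\kappa x^2)+B(y^2/p-y)+|\eps|^2 .
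\]
Add $\ell^\star\big(\xi(x,y)-\|\eps\|^2\big)=0$ to $F$ and use \eqref{eq:split}:
\begin{align*}
F={}&A\big[(\ell^\star+\alpha+\gamma)x-(\ell^\star-\alpha\kappa)x^2\big]
+B\big[(\ell^\star+\beta-\alpha)y-(\ell^\star-\alpha/p)y^2\big]\\
&-(\ell^\star p-\alpha)|\eps^\parallel|^2-(\ell^\star q-\alpha)|\eps^\perp|^2 .
\end{align*}
Completing the two squares gives \eqref{eq:squares}. (If $\ell^\star=\alpha/p$, then finiteness of $y^\star$ forces $\beta=\alpha-\alpha/p$, and the second bracket is identically zero.)

Since $\alpha/p-\alpha/q$ has the sign of $\alpha r$, there are three cases. In each, the stated mechanism attains the upper bound $C$.
\begin{itemize}
\item If $\ell^\star>\ell_0$, all four coefficients in \eqref{eq:squares} are positive. The only maximizer is $\no+x^\star T+y^\star S$.
\item If $\ell^\star=\ell_0$ and $\alpha r<0$, only the last coefficient vanishes. The maximizers are the obedient mechanisms with $(x,y)=(x^\star,y^\star)$ and $\eps^\parallel=0$. For symmetric noise, $\eps^\parallel=0$ means $\rho=-1/m$.
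\item If $\ell^\star=\ell_0$ and $\alpha r>0$, exactly the second and third coefficients vanish. Also, $\beta=\alpha-\alpha/p$ and $y^\star=\frac12$. The maximizers are the obedient mechanisms with $x=x^\star$ and $\eps^\perp=0$, which for symmetric noise means $\rho=1$. The chord $x=x^\star$ of $\Ell$ is a single boundary point unless $(x^\star,\frac12)$ is interior.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:family}]
For $F_\gamma$, the curve \eqref{eq:curve} is
\begin{equation}\label{eq:family}
2x(\ell)-1=\frac{1+\gamma+\kappa}{\ell-\kappa},\qquad 2y(\ell)-1=\frac1{p\ell-1}.
\end{equation}
Both coordinates are strictly decreasing in $\ell$ and exceed $\frac12$. The curve crosses $x=1$ at $\tilde\ell=1+\gamma+2\kappa$. Since $1+\kappa=1/p+1/q$, we have $\tilde\ell>\ell_0$. Since $q<2$, we also have $\tilde\ell\geq2/p+2/q-1>2/p$, so $y(\tilde\ell)<1$. The crossing point is thus interior to $\Ell$, which gives $\ell_\gamma<\tilde\ell$ and $x_\gamma>1$. Then $\xi\geq0$ forces $y_\gamma<1$.

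Let $\gamma<\gamma'$. Raising $\gamma$ increases $x(\ell)$ and leaves $y(\ell)$ unchanged, so $\ell_\gamma\leq\ell_{\gamma'}$ and $y_\gamma\geq y_{\gamma'}$. If the multipliers are equal, then $x_\gamma<x_{\gamma'}$ by \eqref{eq:family}. If they are not, then
\[
\xi(x_{\gamma'},y_{\gamma'})=0\leq\xi(x_\gamma,y_\gamma)<\xi(x_\gamma,y_{\gamma'}),
\]
and again $x_\gamma<x_{\gamma'}$. Finally, $F_\gamma$ is jointly continuous in $\gamma$ and $(x,y,\rho)$. All its maximizers on the compact set $\Ell\times[-1/m,1]$ have $x=x_\gamma$, so $x_\gamma$ is continuous by the maximum theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
There is noise if and only if the curve \eqref{eq:family} starts in the interior of $\Ell$. For $r>0$, it starts at infinity. For $r<0$, we have $\ell_0=1/q$, and it starts at $2x-1=X_\gamma>1$ and $2y-1=Y$. This point is interior if and only if $A(X_\gamma^2-1)<B(1-Y^2)$. By \eqref{eq:constants}, this is the inequality $\nu/(s^2\sigma_\omega^2)<\tau(\gamma)$. The threshold is positive if and only if $Y<1$, that is, $r<-1/(n+1)$. It then decreases in $\gamma$ because $X_\gamma$ increases.
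\end{proof}

\begin{proof}[Proof of Propositions~\ref{prop:revenue} and \ref{prop:comparison}]
By Lemma~\ref{lem:family}, the map $\gamma\mapsto\gamma z_\gamma^2$ is an increasing bijection of $[0,\infty)$, and it does not depend on $\mu$. Hence $\gamma_\rR$ exists and is unique. Let $w=\mu/z_{\gamma_\rR}$, so that $w^2=\gamma_\rR\nu$. By \eqref{eq:Fgamma}, we have $F_{\gamma_\rR}=\sigma_{a_i}^2-\nu z+w^2(z-1)$. Substituting this in \eqref{eq:revenue} gives
\[
2R=(\mu-w)^2+F_{\gamma_\rR}-\frac1n\sum_i\frac{(\mu-wz_i)^2}{z_i}.
\]
The last sum is nonnegative and vanishes at $a^{\gamma_\rR}$, which also maximizes $F_{\gamma_\rR}$. So $a^{\gamma_\rR}$ maximizes $R$. Any other maximizer of $R$ must maximize $F_{\gamma_\rR}$ as well, which gives uniqueness. Implementability follows from $x_{\gamma_\rR}>0$. This proves Proposition~\ref{prop:revenue}.

As $\mu^2$ rises from $0$ to $\infty$, so does $\gamma_\rR$, and $\gamma_\rR=1$ exactly when $\mu^2=\nu z_\rF^2$. Proposition~\ref{prop:comparison} is now Lemma~\ref{lem:family} applied at $\gamma=0$, at $\gamma=1$ and as $\gamma\to\infty$.
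\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:consumer}]
Obedience fixes the means. Up to a constant, $\frac4n\E[W_C]$ therefore equals
\[
\sigma_{a_i}^2-2mr\sigma_{a_ia_j}-4s\sigma_{a_i\omega}-4t\sigma_{a_i\theta_i}
=-\sigma_{a_i}^2-2(s\sigma_{a_i\omega}+t\sigma_{a_i\theta_i}),
\]
where we used \eqref{eq:moments}. By \eqref{eq:sphere}, we have $Ax+By=\|a-\no\|^2$. With \eqref{eq:dictionary}, this yields
\[
\tfrac4n\,\E\big[W_C(a)-W_C(\no)\big]=-2Ax-|a-\no|^2-2\|a-\no\|^2 .
\]
Incentive compatibility gives $x\geq0$, so the right side is negative unless $a=\no$. The mechanism $\no$ has $x=0$, so a flat fee implements it. On the boundary of $\Ell$ near the origin, $\eps=0$ and $y=O(x)$. There the right side is $-2Ax+O(x^2)$, which is positive for small $x<0$.
\end{proof}

\section{Additional Remarks}

These remarks are not used in the proofs above.

\subsection{The Formulas of BDH}

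BDH write $f=1/m$, and their coordinates are $x/(pq)$ and $y/p$. The slack in their ellipse constraint is $\xi/p$. Their multiplier $\lambda$ is related to ours by $q\ell=\lambda nf+\alpha$. Under this substitution, $\ell\geq\ell_0$ becomes $\lambda\geq\max\{0,\alpha r/(f-r)\}$, and \eqref{eq:curve} becomes their curve:
\[
\frac{x}{pq}=\frac{f}{2(1+r)}\,
\frac{\lambda nf+\alpha(r+2)+\gamma(r+1)}{\lambda nf(f-r)-\alpha r(r+1)},
\qquad
\frac yp=\frac1{2n}\,\frac{\lambda nf-\alpha r+\beta(r+1)}{\lambda(f-r)-\alpha r}.
\]
Factoring $1-Y^2$ and $X_1^2-1$ gives their threshold:
\[
\tau(1)=-\frac{(1+r)^3\big(1+(n+1)r\big)}{n^2r^2(2r+3)\big(f(2r+3)-r\big)} .
\]

They describe the revenue optimum as the first point of $\Ell$ on the curve $(\tilde x(\ell),y(\ell))$, where $\tilde x(\ell)>-\nu/A$ solves a cubic equation. In our variables, that equation is
\[
H(x,\ell):=2x(\ell-\kappa)-\ell-1-\frac{\mu^2}{\nu(1+Ax/\nu)^2}=0 .
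\]
On this range, $H$ is strictly increasing in $x$, negative at $x=0$ and unbounded above, so the root is unique. By \eqref{eq:family} and the definition of $\gamma_\rR$, we have $H(x_\rR,\ell_{\gamma_\rR})=0$. Suppose that $\ell_0\leq\ell<\ell_{\gamma_\rR}$. Then $(x_\rR,y_\rR)$ is on the boundary of $\Ell$, and $H(x_\rR,\ell)<0$ because $x_\rR>\frac12$. Hence $\tilde x(\ell)>x_\rR$ and $y(\ell)>y_\rR$, so this point is outside $\Ell$. The two descriptions therefore agree.

\subsection{The Cases $r=0$ and $s=0$}\label{app:degenerate}

Proposition~\ref{prop:moments} and the conditions on $z_i$ and $\pi_i$ in Proposition~\ref{prop:ic} do not use $rs\neq0$. If $s=0$, then $S=0$, and we delete $\hat\omega1_n$ from $W$ and $y$ from the formulas. If $r=0$, then $T=0$ and $Q=I_n$, and we delete $J_n\hat\theta$ and $x$. In either case $QW=W$ still holds, and any dependence on payoff-irrelevant variables is absorbed in $\eps$.

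Part 1 of Proposition~\ref{prop:ellipse} and the identity \eqref{eq:squares} then hold with the same proofs, and $\Ell$ becomes the interval $[0,1]$. The identity again describes all maximizers of a linear objective. For $F_\gamma$ with $\gamma\geq0$, the remaining coordinate in \eqref{eq:family} exceeds $1$ at $\ell_0$, so the unique maximizer is $\ci$. Complete information is therefore both the firms' and the seller's optimum. The consumer optimum is still $\no$, by the same identity as before. If $r=s=0$, then $\ci=\no$, and \eqref{eq:thales} leaves no other obedient mechanism.

\end{document}
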